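\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\DD}{\mathsf D}
\newcommand{\dd}{\mathsf d}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bdot}{\boldsymbol{\cdot}}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Sc}{\mathcal S}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\AGL}{AGL}

\begin{document}

\title[The Large Davenport Constant of Metacyclic Groups]{The Large Davenport Constant: Groups with Cyclic Sylow Subgroups or a Cyclic, Normal Subgroup of Prime Index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The large Davenport constant $\DD(G)$ of a finite group $G$ is the greatest length of a product-one sequence over $G$ that does not split into two nontrivial, product-one sequences. Geroldinger and Grynkiewicz proved that $\DD(G)=|A|+|G'|$ when $G$ is non-abelian with a cyclic subgroup $A$ of index $2$. We prove this formula when $A$ is a cyclic, normal subgroup of any prime index. We also prove it, with no condition on the index, when $G/A$ is cyclic and acts faithfully on the socle of $A$. In particular, $\DD(G)=|G'|(|\mathsf Z(G)|+1)$ for every non-abelian group with cyclic Sylow subgroups, and so for every non-abelian group of squarefree order. The $k$-th large Davenport constants of all these groups are determined as well.
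\end{abstract}

\maketitle

\section{Introduction and Main Result}

Let $G$ be a finite group. A sequence over $G$ is a finite multiset of elements of $G$, and it is \emph{product-one} if some ordering of its terms multiplies to $1$. The \emph{small Davenport constant} $\dd(G)$ is the greatest length of a sequence without nontrivial, product-one subsequences. For $k\geq 1$, the \emph{$k$-th large Davenport constant} $\DD_k(G)$ is the greatest length of a product-one sequence that cannot be partitioned into $k+1$ nontrivial, product-one sequences, and $\DD(G)=\DD_1(G)$ is the \emph{large Davenport constant}. For the role of these constants in Factorization Theory and Invariant Theory, see \cite{CDG,GH}.

Olson and White \cite{OW} found $\dd(G)$ for groups with a cyclic subgroup of index $2$. Geroldinger and Grynkiewicz \cite{GG} showed that these groups satisfy $\DD(G)=\dd(G)+|G'|$, where $G'$ is the commutator subgroup. For non-cyclic $G$, this reads $\DD(G)=\frac12|G|+|G'|$.

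The small constant has since been computed for many more metacyclic groups. Qu, Li and Teeuwsen \cite{QLT} dealt with a cyclic subgroup of least prime index, and Brescia \cite{Br} recently proved the conjecture of Bass \cite{Ba} that $\dd(C_n\rtimes C_e)=n+e-2$ for a faithful action. Much less is available for the large constant. Grynkiewicz \cite{Gr} proved that $\DD(G)=2q$ for the non-abelian group of order $pq$, where $p<q$ are primes, and gave several general upper bounds. Cziszter, Domokos and Sz\"oll\H osi \cite{CDS} computed $\DD(G)$ for $|G|<32$. The extremal sequences for dihedral and dicyclic groups and for groups of order $pq$ are studied in \cite{OZ,ABR}.

Our main result extends the theorem of Geroldinger and Grynkiewicz to every prime index, and to a large class of groups in which the index is arbitrary.

\begin{theorem}\label{thm-main}
Let $G$ be a finite, non-abelian group with a cyclic, normal subgroup $A$ such that $G/A$ is cyclic. Let $A_0\leq A$ be the subgroup generated by the elements of prime order. Suppose that
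\begin{itemize}
\item[(a)] $|G:A|$ is prime, or
\item[(b)] $\mathsf C_G(A_0)=A$.
\end{itemize}
Then
\[
\DD_k(G)=k|A|+|G'|\quad\mbox{ for all $k\geq 1$}.
\]
In particular, $\DD(G)=|A|+|G'|$.
\end{theorem}

The case $|G:A|=2$ and $k=1$ is the non-abelian case of the formula in \cite{GG}, and the case $|G|=pq$ and $k=1$ is the result from \cite{Gr}. Neither is assumed in the proof. For a group $C_n\rtimes C_e$, condition (b) says that the action is faithful modulo the product of the primes dividing $n$. The action may have different orders modulo different primes, and it need not be faithful modulo any one of them. For example, the theorem gives $\DD\big((C_5\rtimes C_4)\times(C_7\rtimes C_3)\big)=70$, where both actions are faithful. Groups of this kind account for most of the work.

\begin{corollary}\label{cor-Z}
Let $G$ be a finite, non-abelian group whose Sylow subgroups are cyclic, for instance one of squarefree order. Then $\DD_k(G)=|G'|\,(k|\mathsf Z(G)|+1)$ for all $k\geq 1$.
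\end{corollary}

Grynkiewicz \cite{Gr} proved that $\DD(G)\leq\frac2p|G|$ for non-cyclic $G$, where $p$ is the least prime divisor of $|G|$. He also proved that $\DD(G)\leq \frac34|G|$ unless $G$ is cyclic or dihedral of twice odd order. The next corollary sharpens the first bound and extends the second to all $p$. It is tight for $C_p^2$.

\begin{corollary}\label{cor-gap}
Let $G$ be a finite, non-cyclic group and let $p$ be the least prime divisor of $|G|$. If $G$ is a Frobenius group with a cyclic kernel of index $p$, then $\DD(G)=\frac2p|G|$. Otherwise, $\DD(G)\leq\frac{2p-1}{p^2}|G|$.
\end{corollary}

Normality cannot be dropped from Theorem \ref{thm-main}(a): the group $S_3\times C_3$ has a cyclic subgroup of order $6$ and a commutator subgroup of order $3$, but its large Davenport constant is $10$ \cite{CDS}. Both (a) and (b) imply $\mathsf C_G(A)=A$. We do not know whether this weaker condition suffices. For instance, we do not treat the holomorph of $C_9$.

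Section \ref{sec-notation} fixes notation, and Section \ref{sec-upper} gives two reduction lemmas. Section \ref{sec-add} contains the additive tools, including a theorem of Brescia on short product-one subsequences. The core of the paper is Section \ref{sec-affine}, which treats groups of affine maps modulo a squarefree integer. Theorem \ref{thm-main} and its corollaries are deduced in Section \ref{sec-main}.

\section{Notation and Preliminaries}\label{sec-notation}

\subsection*{Sequences Over Groups}
We use the notation of \cite{GG}. Thus $S\bdot T$ is the concatenation of two sequences, $S\bdot T^{[-1]}$ is obtained by deleting a subsequence $T$ from $S$, and $g^{[j]}$ consists of $j$ copies of $g$. The set of products of all orderings of $S$ is $\pi(S)$, and it lies in a $G'$-coset. An \emph{atom} is a nontrivial, product-one sequence that cannot be partitioned into two such sequences. A sequence is \emph{product-one free} if it has no nontrivial, product-one subsequence, and \emph{commutative} if its terms commute pairwise.

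A cyclic shift of an ordered sequence conjugates its product. If two adjacent terms in a product-one ordering of an atom are replaced by their product, the result is again an atom. Hence there are atoms of every length from $1$ to $\DD(G)$.

\subsection*{Affine Groups}
Let $m>1$ be odd and squarefree, and let $Q$ be a cyclic subgroup of $(\Z/m\Z)^\times$. We write $G(m,Q)$ for the group of maps $t\mapsto ut+a$ of $\Z/m\Z$ with $u\in Q$, and we call $u$ the \emph{multiplier} of the map. Maps with multiplier $1$ are \emph{translations}, which we identify with elements of $\Z/m\Z$. Maps with multiplier $-1$ are \emph{reflections}.

The \emph{positions} of an ordered sequence are the multipliers of its initial products, including the empty one. Inserting a translation $a$ at a place with position $w$ multiplies the product on the left by the translation $wa$, and it changes no position. Suppose that translations $a_1,\ldots,a_j$ are inserted independently at places whose positions form a set $W$. The resulting products then form a translate of the sumset
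\begin{equation}\label{insert}
Wa_1+\ldots+Wa_j.
\end{equation}

Now suppose that $m$ is not prime. Let $q$ be a prime divisor of $m$ and put
\[
m'=m/q\quad\mbox{ and }\quad K_q=\{u\in Q:\;u\equiv 1\bmod m'\}.
\]
Let $\varphi$ denote reduction modulo $q$. It maps the kernel of reduction modulo $m'$ isomorphically onto $G(q,K_q)$. A \emph{block} (for $q$) is a nontrivial ordered sequence whose product is trivial modulo $m'$. Its \emph{value} is the image of its product under $\varphi$. A cyclic shift of a block is a block, and so is the result of inserting one block anywhere inside another. If the values of some disjoint blocks form a product-one sequence, then so do all their terms.

The groups $K_q$ intersect pairwise trivially in the cyclic group $Q$, so their orders are pairwise coprime. Since $|K_q|$ divides $q-1$, it follows that
\begin{equation}\label{odd}
\mbox{$|K_q|$ is odd, and thus at most $\tfrac{q-1}{2}$, for all primes $q\mid m$ but at most one.}
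\end{equation}

\subsection*{Sequences Over $\AGL_1(q)$}
For an odd prime $q$, let $\AGL_1(q)=G(q,(\Z/q\Z)^\times)$. We call the translation subgroup and the $q$ point stabilizers its \emph{classes}. They are cyclic, every nontrivial element lies in exactly one of them, and that class is its centralizer. A sequence $S$ over $\AGL_1(q)$ is called
\begin{itemize}
\item \emph{closed} if $\pi(S)$ consists of translations,
\item \emph{full} if $|\pi(S)|=q$,
\item \emph{flat} if it is a nontrivial, product-one sequence whose terms fix a common point,
\item \emph{reduced} if it has no flat subsequence.
\end{itemize}
In particular, $1$ is not a term of a reduced sequence. If $S$ has $\ell$ terms, all nontrivial and at most $h$ in each class, then $S$ contains
\begin{equation}\label{pairs}
\min\{\lfloor \ell/2\rfloor,\;\ell-h\}
\end{equation}
disjoint pairs of non-commuting terms. This is seen by repeatedly pairing terms from the two largest classes.

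\section{General Upper Bounds}\label{sec-upper}

The two lemmas below adapt \cite[Theorems 3.2 and 3.3]{GG} to $\DD_k$, with the same proofs.

\begin{lemma}\label{lem-subgroup}
If $H\leq G$ are finite groups, then $\DD_k(G)\leq |G:H|\,\DD_k(H)$.
\end{lemma}

\begin{proof}
Take a product-one ordered sequence of length greater than $|G:H|\,\DD_k(H)$. More than $\DD_k(H)$ of its nonempty initial products lie in one left $H$-coset. Regard the sequence cyclically and cut it at these places. The products of the segments form a product-one sequence over $H$ of length greater than $\DD_k(H)$. This has a partition into $k+1$ nontrivial, product-one sequences, which gives such a partition of the original sequence.
\end{proof}

\begin{lemma}\label{lem-central}
Let $H$ be a finite group and let $Z$ be a cyclic, central subgroup with $Z\cap H'=\{1\}$. Then $\DD_k(H)\leq \DD_{k|Z|}(H/Z)$.
\end{lemma}

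\begin{proof}
A longer product-one sequence can be partitioned into $k|Z|+1$ nontrivial ordered sequences with products in $Z$. These products multiply to an element of $Z\cap H'=\{1\}$. Now use $\DD_k(Z)=k|Z|$.
\end{proof}

\section{Some Tools from Additive Theory}\label{sec-add}

We begin with Kneser's Theorem \cite[Chapter 6]{GrB}. For groups of prime order, it reduces to the Cauchy-Davenport Theorem.

\begin{theorem}[Kneser]\label{thm-kneser}
Let $E_1,\ldots,E_j$ be nonempty subsets of a finite abelian group $A$, and let $M$ be the stabilizer of their sumset. If this sumset is not $A$, then
\[
\sum_{i=1}^j\Big(\frac{|E_i+M|}{|M|}-1\Big)\leq |A:M|-2.
\]
\end{theorem}

Consequently, if $Y_1,Y_2\subset\AGL_1(q)$ are nonempty and each lies in a coset of the translation subgroup, then
\begin{equation}\label{CD}
|Y_1Y_2|\geq\min\{q,\;|Y_1|+|Y_2|-1\}.
\end{equation}
We also note that an interval $I\subset\Z/n\Z$ satisfies
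\begin{equation}\label{interval}
|(I+t)\setminus I|=\min\{|t|,\;|I|,\;n-|I|\}\quad\mbox{ for $|t|\leq n/2$}.
\end{equation}

The next result is the case $k=1$ of \cite[Theorem 1.2]{Br}. For trivial $Q$, it is classical.

\begin{theorem}[Brescia]\label{thm-brescia}
Suppose that reduction modulo some prime divisor of $m$ is injective on $Q$. Then every sequence over $G(m,Q)$ of length at least $m+|Q|-1$ has a nontrivial, product-one subsequence of length at most $m$.
\end{theorem}

\begin{lemma}\label{lem-short}
A sequence $S$ over $G(m,Q)$ has a nontrivial, product-one subsequence of length at most $m$ in each of the following cases:
\begin{enumerate}
\item $|S|\geq 2m-2$;
\item $m$ is not prime and $|S|\geq\frac32m-2$;
\item the multipliers of $S$ generate a group of order at most $2$ and $|S|\geq m+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Theorem \ref{thm-brescia} gives Item 3, as well as Item 1 for prime $m$. For other $m$, Item 2 implies Item 1, and we prove it by induction on $m$. By \eqref{odd}, there is a prime $q\mid m$ with $d=|K_q|\leq\frac{q-1}2$. Then $|S|\geq (q+d-2)m'+(2m'-2)$. Repeated use of Item 1 modulo $m'$ gives $q+d-1$ disjoint blocks of length at most $m'$. Apply Theorem \ref{thm-brescia} to their values.
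\end{proof}

The following lemma is our basic estimate for sets of products.

\begin{lemma}\label{lem-growth}
Let $S$ be a reduced, non-commutative sequence over $\AGL_1(q)$. Then $|\pi(S)|\geq\min\{q,|S|\}$, unless $|S|=q$ and $\pi(S)$ is the set of nontrivial translations.
\end{lemma}

\begin{proof}
First suppose that $S=y\bdot W$ with $W$ commutative. If $W$ consists of translations, then each can be put on either side of $y$, and the bound follows from \eqref{insert} and \eqref{CD}. Otherwise, $W$ lies in a point stabilizer. Its $|W|+1$ initial products $w$, in any fixed order, are distinct because $S$ is reduced. The conjugates $wyw^{-1}$ are then distinct, so inserting $y$ into $W$ gives $|S|$ different products.

We now assume that $S\bdot x^{[-1]}$ is non-commutative for every term $x$, and use induction on $|S|$. If $|S|\geq q+2$, delete any term. If $|S|=q+1$, delete a term so that the rest is not closed. This is possible, since otherwise all terms would have the same multiplier $u$, with $u=u^q=1$, and $S$ would be commutative.

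So let $3\leq|S|\leq q$, put $Y=\pi(S)$, and suppose that $|Y|<|S|$. For each term $x$, the set $X=\pi(S\bdot x^{[-1]})$ has at least $|S|-1$ elements. Hence $|Y|=|S|-1$ and $xX=Y=Xx$, so $x$ normalizes $Y$. The terms generate a non-abelian group, which therefore contains all translations. Conjugation by translations is transitive on each nontrivial coset of the translation subgroup. As $|Y|<q$, it follows that $Y$ is a set of translations. It is invariant under the multipliers of $S$, not all of which are $1$. If $|S|=q$, then the one missing translation must be trivial, which is the stated exception.

It remains to rule out $2\leq|Y|\leq q-2$. Choose non-commuting terms $x,y$ such that $S_0=S\bdot(x\bdot y)^{[-1]}$ is a single term or is non-commutative. For $|S|\geq 4$, this is possible by \eqref{pairs}. The subsets $\pi(S_0)xy$ and $\pi(S_0)yx$ of $Y$ have at least $|Y|-1$ elements, and they differ by a translation $c\neq0$. Hence $Y$ is an arithmetic progression with difference $c$. By \eqref{interval}, the set $Y$ determines $c$ up to sign, so every multiplier of $S$ is $\pm1$.

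If some term $a$ is a translation, it can be put on either side of a reflection in any ordering of $S\bdot a^{[-1]}$. Then $Y\supset\pi(S\bdot a^{[-1]})+\{a,-a\}$, giving $|Y|\geq|S|$. Thus $S$ consists of reflections $t\mapsto a_i-t$. They are distinct since $S$ is reduced, and there are at least four since $S$ is closed. Any two can serve as $x$ and $y$, so $2(a_i-a_j)=\pm c$ for all $i\neq j$. This is impossible for four distinct $a_i$.
\end{proof}

The first part of the next lemma is an argument of Bass \cite[Lemma 14]{Ba}; see also \cite[Lemma 2.9]{Br}.

\begin{lemma}\label{lem-free}
A product-one free sequence $S$ over $\AGL_1(q)$ with $|S|\geq q$ is not closed, and it is full.
\end{lemma}

\begin{proof}
Suppose that $S$ is closed, and partition it into minimal closed sequences $C_1,\ldots,C_j$. The cyclic shifts of an ordering of $C_i$ give $|C_i|$ distinct nontrivial translations. Put $Y_i=\pi(C_i)\cup\{0\}$. Since $S$ is product-one free, $Y_1+\ldots+Y_{i-1}$ meets $-Y_i$ only in $0$, so the sizes of these two sets add up to at most $q+1$. Repeated use of \eqref{CD} now gives $q\geq|Y_1+\ldots+Y_j|\geq|S|+1$, a contradiction.

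Finally, $S$ is reduced, and it is non-commutative because each class has order at most $q$. Hence it is full by Lemma \ref{lem-growth}.
\end{proof}

\section{Affine Groups of Squarefree Degree}\label{sec-affine}

The goal of this section is the following upper bound.

\begin{theorem}\label{thm-affine}
Let $m>1$ be odd and squarefree and let $Q\leq(\Z/m\Z)^\times$ be cyclic. Then $\DD_k\big(G(m,Q)\big)\leq(k+1)m$ for all $k\geq1$.
\end{theorem}

\begin{center}{\bf General Assumptions for Section \ref{sec-affine}}\end{center}
\begin{itemize}
\item $G=G(m,Q)$, and $A\leq G$ is the subgroup of translations.
\item $r$ is the number of prime divisors of $m$.
\item $U$ is a product-one sequence over $G$.
\end{itemize}

\medskip

We first isolate a long subsequence of $U$ that can be reordered at will. The procedure comes from the proof of \cite[Theorem 3.1]{Gr}. What we add is an analysis of its inefficient steps.

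A \emph{stage} consists of a partition $U=T\bdot R$ and a set $X\subset\pi(T)$ such that some ordering of $R$ is \emph{compatible}, meaning that its product lies in $X^{-1}$. We start with $R=U$ and $X=\{1\}$. If the first term of a compatible ordering normalizes $X$, then moving it to the end preserves compatibility. We pass from one stage to the next as follows.

\begin{itemize}
\item Suppose that some term of $R$ does not normalize $X$. After a cyclic shift, a compatible ordering begins with such a term $x$. We move $x$ to $T$ and replace $X$ by $Xx\cup xX$.
\item Suppose that every term of $R$ normalizes $X$, but some ordering of $R$ is not compatible. Cyclic shifts and the exchange of the first two terms generate all permutations. So some compatible ordering begins with terms $x,y$ for which $Xxy\neq Xyx$. We move $x$ and $y$ to $T$ and replace $X$ by $Xxy\cup Xyx$.
\end{itemize}

Each step increases $|X|$, which is at most $m$. Hence we reach a \emph{final stage}, at which every ordering of $R$ is compatible. At this stage,
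\begin{equation}\label{final}
\mbox{every ordering of $R$ is the end of a product-one ordering of $U$.}
\end{equation}
If $U$ is an atom with $|U|>2m$, then the final $R$ is product-one free. This follows from \eqref{final} once $T$ is nontrivial. If $T$ were trivial, then \eqref{final} and Lemma \ref{lem-short} would split $U$.

A step of the second kind is \emph{slow} if it increases $|X|$ by exactly one. Let $c=xy(yx)^{-1}\in A$. Before a slow step, $|Xc\setminus X|=1$. Thus $X$ is a union of $\la c\ra$-cosets together with one progression with ratio $c$, of some length $s\in[1,\ord(c)-1]$. The step is \emph{dihedral} if $2\leq s\leq\ord(c)-2$. Let $\mu$ be the number of dihedral steps, let $x_i,y_i,c_i$ be the elements $x,y,c$ of the $i$-th one, and put
\[
L=\la c_1,\ldots,c_\mu\ra\leq A.
\]

\begin{lemma}\label{lem-process}
With the above notation, the following hold.
\begin{enumerate}
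\item At each stage, $|T|\leq 2|X|-2$ and $|T|\leq|X|-1+2^r+\mu_0$, where $\mu_0$ is the number of dihedral steps taken so far.
\item Every term of $R$ at the stage preceding the $i$-th dihedral step has multiplier $\pm1$ modulo $\ord(c_i)$.
\item A nontrivial subgroup $M\leq A$ contains $c_i$ for at most $|M|-2$ indices $i$, and for at most $|M|-3$ indices if $|M|$ is prime.
\end{enumerate}
\end{lemma}

\begin{proof}
The first bound in Item 1 is clear. Fix a nontrivial subgroup $M\leq A$, which is normal in $G$. Each new $X$ is a union of two-sided translates of the previous one, so the least size of a nonempty intersection of $X$ with an $M$-coset never decreases. At a slow step with $\la c\ra=M$, it rises from $s$ to $s+1$. Hence at most one such step has $s=1$, and at most $|M|-3$ are dihedral. After a slow step with $s=\ord(c)-1$, every later $X$ is a union of $\la c\ra$-cosets, so there are no further slow steps. Since $A$ has $2^r-1$ nontrivial subgroups, at most $2^r$ slow steps are not dihedral. This proves Item 1 and the prime case of Item 3.

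Before a dihedral step, each term $h$ of $R$ normalizes $X$, so $|X(hch^{-1})\setminus X|=1$. By \eqref{interval}, we have $hch^{-1}=c^{\pm1}$, which is Item 2.

By Item 2 and induction, the set $X$ just after the last dihedral step has the form $X_0\prod_{i=1}^\mu\{1,c_i\}$. It also satisfies $|Xc_\mu\setminus X|=1$, so it is not a union of cosets of any nontrivial subgroup of $A$. Hence every product of some of the sets $\{1,c_i\}$ has trivial stabilizer. The product of those with $c_i\in M$ therefore grows with each factor and is a proper subset of $M$. This completes Item 3.
\end{proof}

The next lemma reduces Theorem \ref{thm-affine} to the case $k=1$.

\begin{lemma}\label{lem-k}
If $|U|\geq3m+1$, then $U$ can be partitioned into two nontrivial, product-one sequences, one of which has length at most $m$.
\end{lemma}

\begin{proof}
By \eqref{final}, it suffices to check that Lemma \ref{lem-short} applies to the final $R$. We use Lemma \ref{lem-process}. If $L=A$, then the multipliers of $R$ square to $1$, so they generate a group of order at most $2$, and $|R|\geq m+3$. If $L\neq A$ and $r=1$, then $\mu=0$ and $|R|\geq2m$. If $L\neq A$ and $r\geq2$, then $\mu\leq\frac m3-2$ and $|R|\geq\frac53m+4-2^r\geq\frac32m$.
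\end{proof}

We treat the case of prime degree separately.

\begin{lemma}\label{lem-prime}
For every odd prime $q$, we have $\DD(\AGL_1(q))\leq2q$.
\end{lemma}

\begin{proof}
Suppose that $U$ is an atom with $|U|=2q+1$. Then $1$ is not a term, $U$ does not lie in a single class, and
\begin{equation}\label{nofull}
\mbox{no full subsequence of $U$ is disjoint from a nontrivial, product-one subsequence.}
\end{equation}
Indeed, the complement of that product-one subsequence would be closed and full, hence product-one.

The terms that are not translations contain a minimal closed subsequence $C$, of length $\ell\in[2,q-1]$. Any ordering of $C$ has $\ell$ distinct positions, and $(\ell-1)(q+1-\ell)\geq q-1$. By \eqref{insert} and \eqref{CD}, adjoining $q+1-\ell$ translations from $U$ to $C$ would give a full sequence. Its complement would be closed of length $q$, contrary to Lemma \ref{lem-free} and \eqref{nofull}. Hence $U$ has at most $q-2$ translations.

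Next, we show that $U$ can be partitioned into two reduced sequences. By \eqref{nofull}, it is enough to find a stage at which $R$ is reduced and full. If $\mu=0$, then the final $R$ is product-one free with $|R|\geq q$, and Lemma \ref{lem-free} applies.

Suppose that $\mu>0$. The final $R$ is product-one free with multipliers $\pm1$, so it has at most one term in each point stabilizer. There are at most $q-1$ steps, each taking at most one term from any class. So $U$ has at most $q$ terms in each class. If a reflection occurred twice, then by \eqref{pairs} the other $2q-1$ terms would contain $q-1$ disjoint non-commuting pairs. They would be full by \eqref{CD}, contrary to \eqref{nofull}. Thus no reflection is repeated. At the stage preceding the first dihedral step, $R$ is therefore reduced and non-commutative. Here $|X|\leq q-2$, so $|R|\geq q+2$, and $R$ is full by Lemma \ref{lem-growth}, as required.

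If $U$ itself is reduced, remove a product-one subsequence of length at most $q$, as given by Lemma \ref{lem-short}. The rest is reduced of length at least $q+1$, and it is non-commutative since it has at most $q-2$ terms in each class. So it is full, contrary to \eqref{nofull}.

Otherwise, among the point stabilizers that contain a flat subsequence of $U$, choose one with the most terms. Let $V$ be a minimal flat subsequence in it and put $S=U\bdot V^{[-1]}$, so that $|S|\geq q+2$. We claim that $S$ has at least two terms outside each class. This is clear for the translations. It holds for the class of $V$, since a product-one sequence cannot have exactly one term outside a subgroup. If it failed for another stabilizer, then that stabilizer would contain at least $q+1$ terms, and hence a flat subsequence. The class of $V$ would then also contain at least $q+1$ terms, which is too many.

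Write $S=S_1\bdot S_2$ with both $S_i$ reduced. If one has length at most $1$, then the other is full by Lemma \ref{lem-growth}. So let both have length at least $2$. If, say, $S_1$ lies in a class $H$, move a term outside $H$ from $S_2$ to $S_1$. If $S_2$ is now commutative, then its class is not $H$, and we move one of the original terms of $S_1$ to it. In this way, both sequences become reduced and non-commutative. By Lemma \ref{lem-growth}, $|\pi(S_1)|+|\pi(S_2)|\geq q+1$. Thus $S$ is full in all cases, contrary to \eqref{nofull}.
\end{proof}

We now turn to composite $m$. As in \cite[Lemma 2.10]{Br}, we will vary a product by inserting blocks at different places.

\begin{proof}[\bf Proof of Theorem \ref{thm-affine}]
We use induction on $|G|$. By Lemmas \ref{lem-k} and \ref{lem-prime}, we may assume that $k=1$ and $r\geq2$. Suppose that $U$ is an atom with $|U|=2m+1$.

By induction, the multipliers of $U$ generate $Q$. If some $K_q$ is trivial, then $G$ has a subgroup of index $q$ isomorphic to its reduction modulo $m'$, and Lemma \ref{lem-subgroup} finishes the proof. So every $K_q$ is nontrivial.

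Call a prime $q\mid m$ \emph{admissible} if $d=|K_q|$ is odd. In that case, $3\leq d\leq\frac{q-1}2$, so $q\geq7$, and some term of $U$ has multiplier different from $\pm1$ modulo $q$. By \eqref{odd}, at most one prime divisor of $m$ is not admissible. Hence $m'\geq3\cdot7^{r-2}$ for each $q$, which gives
\begin{equation}\label{2r}
2^r\leq\tfrac5{14}m'+3.
\end{equation}
Let $U=T\bdot R$ be the final stage. Then $R$ is product-one free, and Lemma \ref{lem-process} gives
\begin{equation}\label{Rlong}
|R|\geq m+2-2^r-\mu.
\end{equation}

The following definitions and claims apply to any admissible prime $q$. A block is a \emph{translation block} if its value is a nontrivial translation, and a \emph{rotation block} if its value is not a translation. A family of disjoint blocks is called product-one, flat, reduced, and so on, if its sequence of values has that property. For such a family $\Sc$, let $P(\Sc)$ be the set of values of all blocks that use exactly the terms of $\Sc$. It lies in a coset of the translation subgroup of $\AGL_1(q)$, and it contains every product of the values of $\Sc$. We call $\Sc$ \emph{absorbing} if $|P(\Sc)|=q$.

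\subsection*{Claim A}
If some disjoint blocks in $R$ have total length at most $jm'$, where $j\leq q$, then the other terms of $U$ can be partitioned into $2q-j$ blocks.

\smallskip
By \eqref{final}, these other terms are product-one modulo $m'$, and there are more than $(2q-j)m'$ of them. So the claim follows from the induction hypothesis.

\subsection*{Claim B}
In a partition of $U$ into blocks, no absorbing family is disjoint from a nontrivial, product-one family.

\smallskip
Otherwise, let $\Sc$ be the complement of the product-one family. Then $P(\Sc)$ has $q$ elements and consists of translations. So it contains $1$, and $U$ is not an atom.

\subsection*{Claim C}
A partition of $U$ into $2q$ blocks cannot contain $\frac{q-1}2$ translation blocks together with at most two further blocks whose concatenation has three distinct positions modulo $q$.

\smallskip
Such blocks would form an absorbing family by \eqref{insert} and \eqref{CD}. There are at least $\frac{3q-3}2\geq q+d-1$ other blocks, and they contain a product-one family by Theorem \ref{thm-brescia}. This contradicts Claim B.

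\subsection*{Case 1:} Some admissible prime divides $|L|$.

We will find an admissible prime $q$ dividing $|L|$ such that
\begin{equation}\label{half}
\mbox{$R$ contains $\tfrac{q-1}2$ disjoint blocks of length at most $m'$.}
\end{equation}
Let us first see why this suffices. By Lemma \ref{lem-process}, the multipliers of $R$ are $\pm1$ modulo $q$. As $d$ is odd and $R$ is product-one free, the blocks in \eqref{half} are translation blocks. Complete them to a partition into $2q$ blocks by Claim A. If $q\mid\ord(c_i)$, then $x_i$ or $y_i$ has multiplier $-1$ modulo $q$. Some other term of $T$ has multiplier different from $\pm1$ modulo $q$. An ordered sequence containing these two terms has at least three positions modulo $q$, so the blocks containing them contradict Claim C.

If $L\neq A$, take any admissible $q$ dividing $|L|$. Then $\mu\leq\frac m3-2$, so \eqref{2r} and \eqref{Rlong} give $|R|\geq\frac23m+4-2^r\geq\frac{q+1}2m'-2$. Now \eqref{half} follows from Lemma \ref{lem-short}(1), applied repeatedly modulo $m'$.

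So assume that $L=A$. Let $j$ be minimal with $\la c_1,\ldots,c_j\ra=A$, and put $L_1=\la c_1,\ldots,c_{j-1}\ra$. By Lemma \ref{lem-process}(2), the terms of $R$ and all $x_i,y_i$ with $i\geq j$ have multipliers in $\{1,\iota\}$, where $\iota$ is the element of order $2$ in $Q$. Hence $c_i\in L_2:=(1-\iota)A$ for $i\geq j$. Moreover, by Lemma \ref{lem-short}(3), statement \eqref{half} holds as soon as
\begin{equation}\label{enough}
|R|\geq\tfrac{q-1}2m'+1.
\end{equation}

Suppose that $\iota\neq-1$. Then $L_1$ and $L_2$ are proper subgroups of $A$ with coprime indices. At most one prime divisor of $m$ is less than $7$, so $\mu\leq\frac m3+\frac m7-4$. Thus $|R|\geq\frac{11}{21}m+6-2^r$, which gives \eqref{enough} for every admissible $q$.

Finally, suppose that $\iota=-1$. No $K_p$ contains $\iota$, so all prime divisors of $m$ are admissible and $m\geq7\cdot11^{r-1}$. Choose $q\mid m$ not dividing $|L_1|$, and suppose that \eqref{enough} fails. By \eqref{Rlong},
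\begin{equation}\label{mubig}
\mu\geq\tfrac{q+1}2m'+2-2^r.
\end{equation}
Call an index $i$ \emph{good} if $q\mid\ord(c_i)$. At most $m'-2$ indices are not good, so by \eqref{2r} there are $\nu>m/3$ good ones. A good index satisfies $i\geq j$, so the pair $x_i,y_i$ consists of two reflections, or of a reflection and a translation. Let $a_i$ be $x_iy_i$ in the first case, and the translation in the second. Then $\la a_i\ra=\la c_i\ra$.

Take one reflection $t\mapsto b_i-t$ from each good pair. Since $\binom\nu2>m$, either two of the $b_i$ are equal, or two disjoint pairs of them have the same sum. Hence at most four of these reflections form a product-one sequence $V$. Take two more of them, $\rho$ and $\rho'$, and a term $z$ whose multiplier $u$ is not $\pm1$ modulo $q$. The positions $1,-1,-u,u$ of $\rho\bdot z\bdot\rho'$ are distinct modulo $q$.

Discard the at most seven pairs $x_i,y_i$ that contain one of the terms chosen so far. We order $U\bdot V^{[-1]}$ as follows. Start with $\rho\bdot z\bdot\rho'$, and insert each remaining good $a_i$ at any of its four places. Then append each remaining pair that is not good, in either order, followed by all unused terms. The products so obtained form a translate of a sumset $\sum E_i\subset A$. Here $E_i=\{\pm a_i,\pm ua_i\}$ if $i$ is good, and otherwise $E_i=\{0,c_i'\}$ with $\la c_i'\ra=\la c_i\ra$.

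Since $U$ is an atom, this sumset is not $A$. Let $M$ be its stabilizer and apply Theorem \ref{thm-kneser}. If $M$ is trivial, then each good index contributes $3$ and each other index contributes $1$, so
\[
\mu-7\leq\tfrac13\big(m-2+2(m'-2)\big)=\tfrac{q+2}3m'-2.
\]
If $M$ is nontrivial, then each index with $c_i\notin M$ contributes at least $1$. Lemma \ref{lem-process}(3) then gives the stronger bound $\mu-7\leq|M|+m/|M|-4\leq\frac m7+3$. In both cases, \eqref{mubig} yields $\frac{q-1}6m'\leq2^r+3$. This is false, since $\frac{q-1}6m'\geq\frac m7\geq11^{r-1}$. Hence \eqref{enough} holds, and Case 1 is complete.

\subsection*{Case 2:} No admissible prime divides $|L|$.

Fix any admissible prime $q$. Either $\mu=0$, or $|L|$ is the prime that is not admissible and $\mu\leq|L|-3$. Let $\eta$ be the least integer such that any $\eta$ terms of $R$ contain a block of length at most $m'$. We claim that
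\[
\mu+2^r+\eta\leq2m'+2.
\]
This follows from Lemma \ref{lem-short}. If $r=2$ and $\mu=0$, then $\eta\leq2m'-2$. If $r=2$ and $\mu>0$, then $\mu\leq m'-3$ and, by Lemma \ref{lem-process}(2), $\eta\leq m'+1$. If $r\geq3$, then $\mu\leq m'/7$ and $\eta\leq\frac32m'-1$, and we use \eqref{2r}.

By \eqref{Rlong}, we now have $|R|\geq(q-2)m'+\eta$. So $R$ contains a family $\Dc$ of $q-1$ disjoint blocks of length at most $m'$, and this family is product-one free.

Suppose that the total length of $\Dc$ is at most $(q-2)m'$. Then $R$ contains one more such block, and Claim A completes these $q$ blocks to a partition of $U$ into $2q+1$ blocks. Their sequence of values is closed, and it is full by Lemma \ref{lem-free}, so it is product-one. By Lemma \ref{lem-prime}, it is not an atom, and so neither is $U$. Therefore the total length of $\Dc$ exceeds $(q-2)m'$.

Call a block \emph{rich} if at least two of its terms lie outside $\ker\varphi$. Any three blocks of $\Dc$ have at least $2m'+1$ terms in all. If none of the three were rich, then $R$ would have $2m'-2$ terms in $\ker\varphi$. By Lemma \ref{lem-short}(1), these would contain a block, which would be product-one. Hence
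\begin{equation}\label{rich}
\mbox{all but at most two blocks of $\Dc$ are rich.}
\end{equation}

\subsection*{Claim D}
Let $D$ be a rich block with value $\gamma\neq1$ such that $\varphi$ maps all its terms into the class of $\gamma$. Let $D'$ be a disjoint block whose value does not commute with $\gamma$. Then $|P(\{D,D'\})|\geq3$.

\smallskip
Some segment of $D$ has a product whose image $g$ under $\varphi$ is neither $1$ nor $\gamma$. Indeed, if no single term has this property, then some segment has image $\gamma^2$, and $\gamma$ has odd order. Shift $D$ cyclically so that this segment comes first, which does not change its value. Now insert $D'$ at the start, after this segment, or at the end. The three resulting values are distinct, because $1$, $g$ and $\gamma$ conjugate the value of $D'$ to three distinct elements. This proves Claim D.

\medskip

By Claim A, the terms outside $\Dc$ can be partitioned into a family $\Oc$ of $q+1$ blocks. The family $\Dc\cup\Oc$ is closed, so it cannot have exactly one rotation block.

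\subsection*{Case 2.1:} $\Dc\cup\Oc$ has at most two rotation blocks.

We first show that no closed family $\Ec\subset\Dc$ with $|\Ec|\leq2$ has a term whose multiplier is different from $1$ modulo $q$. Otherwise, $\Ec$ has at least two positions modulo $q$, and $\Dc\setminus\Ec$ has at least $q-4\geq\frac{q-1}2$ translation blocks. Each of these can be omitted or inserted into $\Ec$ at either position, giving three distinct contributions. By \eqref{CD}, some choice has value $1$, although $R$ is product-one free.

Suppose that there are no rotation blocks. Then some $B\in\Oc$ has a term whose multiplier is not $1$ modulo $q$, and $\Dc\cup\{B\}$ is absorbing by \eqref{insert} and \eqref{CD}. The values of the other $q$ blocks are translations, so these blocks contain a product-one family. This contradicts Claim B.

So there are two rotation blocks, $B_1$ and $B_2$. They form a closed family, so they do not both lie in $\Dc$. Thus $\Dc$ has at least $q-2$ translation blocks, and $\varphi$ maps all their terms to translations. By \eqref{rich}, two of them, $D_1$ and $D_2$, are rich. By Claim D and \eqref{CD}, concatenating a block made from $\{D_1,B_1\}$ with a block made from $\{D_2,B_2\}$ gives at least five values. Insert $q-5$ further translation blocks, each either at the start or between the two parts. This shows that these $q-1$ blocks are absorbing. The values of the other $q+1$ blocks are translations, and Claim B is again contradicted.

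\subsection*{Case 2.2:} $\Dc\cup\Oc$ has at least three rotation blocks.

Since $d$ is odd, two rotation blocks have values whose multipliers are not inverse to each other. Their concatenation has three positions modulo $q$. By Claim C, there are fewer than $\frac{q-1}2$ translation blocks. Also, a reduced family has at most $d-1$ values in any point stabilizer. Hence
\begin{equation}\label{noncomm}
\mbox{every reduced family of at least $\tfrac{q-1}2$ blocks from $\Dc\cup\Oc$ is non-commutative.}
\end{equation}

We claim that $\Dc\cup\{B\}$ is absorbing for some $B\in\Oc$. Let $S$ be the sequence of values of $\Dc$. By Lemma \ref{lem-growth}, we may assume that $\pi(S)$ misses exactly one element $\xi$ of its coset.

The sequence $\varphi(T)$ is non-commutative. Otherwise, the final set $X$ has a single image under $\varphi$, so $|X|\leq m'$ and $|T|\leq2m'-2$. Then $|R|\geq\frac32m$, contrary to Lemma \ref{lem-short}(2).

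Any term of $T$ lies in some $B\in\Oc$, and the blocks of $\Dc$ can be inserted on either side of it in any order. So it suffices to find a term $z$ of $\varphi(T)$ such that $S\bdot z$ is full. If $\xi\neq1$, choose $z$ not commuting with $\xi$. Then $\pi(S)z\cup z\pi(S)$ has $q$ elements.

If $\xi=1$, choose any $z\neq1$. If $z$ has order $2$, then $S\bdot z$ is reduced, as $d$ is odd, and it is not closed. So it is full by Lemma \ref{lem-growth}. Otherwise, take a term $\gamma$ of $S$ that does not commute with $z$. By \eqref{noncomm} and Lemma \ref{lem-growth}, the set $\pi(S\bdot\gamma^{[-1]})$ misses at most two elements of the coset of $\gamma^{-1}$. It therefore contains an element $y$ among the three distinct elements $\gamma^{-1}$, $z^{-1}\gamma^{-1}z$ and $z\gamma^{-1}z^{-1}$. Accordingly, $\gamma yz$, $\gamma zy$ or $yz\gamma$ equals $z$. Since $\pi(S)z$ is the rest of the coset of $z$, the sequence $S\bdot z$ is full. This proves the claim.

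By Claim B, the family $\Oc'=\Oc\setminus\{B\}$ of $q$ blocks is product-one free. Suppose that $\Dc\cup\Oc$ has a flat subfamily, and remove a minimal one. It has at most $d$ blocks. What remains of $\Dc$ and of $\Oc'$ are two reduced families, each with at least $\frac{q-1}2$ blocks, and together with at least $2q-1-d\geq q+2$ blocks. By \eqref{noncomm}, Lemma \ref{lem-growth} and \eqref{CD}, their union is absorbing. This contradicts Claim B. Hence $\Dc\cup\Oc$ is reduced.

Take a rich block $D\in\Dc$. If $\varphi$ maps one of its terms outside the class of its value, then some cyclic shift of $D$ has a different value, and we put $\Ec=\{D\}$. Otherwise, we put $\Ec=\{D,D'\}$, with $D'\in\Dc$ as in Claim D. In both cases, $|P(\Ec)|\geq|\Ec|+1$.

By Theorem \ref{thm-brescia}, the blocks outside $\Ec$ contain a product-one family of at most $q$ blocks. Let $\Sc$ consist of the blocks that lie neither in this family nor in $\Ec$. Then $|\Sc|\geq q-|\Ec|$, so \eqref{noncomm} and Lemma \ref{lem-growth} give $|P(\Sc)|\geq q-|\Ec|$. By \eqref{CD}, the family $\Ec\cup\Sc$ is absorbing. This contradicts Claim B and completes the proof.
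\end{proof}

\section{Groups with a Cyclic, Normal Subgroup}\label{sec-main}

\begin{center}{\bf General Assumptions for Section \ref{sec-main}}\end{center}
\begin{itemize}
\item $G$ and $A=\la\alpha\ra$ are as in Theorem \ref{thm-main}, and $\tau A$ generates $G/A$.
\item $n=|A|$, \ $g=|G'|$ and $Z=\mathsf Z(G)$.
\item $\tau\alpha\tau^{-1}=\alpha^t$.
\end{itemize}

\medskip

Since $\mathsf C_G(A)=A$, we have $Z=\mathsf C_A(\tau)$, and so $\tau^{|G:A|}\in Z$. The map $a\mapsto a^{t-1}$ on $A$ has kernel $Z$ and image $G'$. Thus
\[
\ord(\alpha^{t-1})=g\quad\mbox{ and }\quad n=g|Z|.
\]
We start with the lower bound, which uses the construction of \cite[Section 5]{GG}.

\begin{lemma}\label{lem-lower}
We have $\DD_k(G)\geq kn+g$.
\end{lemma}

\begin{proof}
Let $x=\tau\alpha$, let $y=\tau^{-1}\alpha^{1-g}$, and put $U=x\bdot y\bdot\alpha^{[kn+g-2]}$. For $j\equiv g-2\bmod n$, we have
\[
x\alpha^iy\alpha^{j-i}=\alpha^{(t-1)(i+1)}.
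\]
So for such $j\geq0$, the sequence $x\bdot y\bdot\alpha^{[j]}$ is product-one precisely when $j\geq g-1$, that is, when $j\geq n+g-2$. In particular, $U$ is product-one.

In a partition of $U$ into product-one sequences, $x$ and $y$ lie in the same part, and each other part consists of a multiple of $n$ copies of $\alpha$. The part containing $x$ and $y$ then has at least $n+g-2$ copies of $\alpha$. Hence there are at most $k$ nontrivial parts.
\end{proof}

One family of groups of prime index is not covered by Theorem \ref{thm-affine}, and we handle it directly.

\begin{lemma}\label{lem-nilpotent}
Let $p$ be a prime and let $H$ be a finite group with cyclic center $Z$, such that $H/Z\cong C_p^2$ and $|H'|=p$. Then $\DD_k(H)\leq(k|Z|+1)p$.
\end{lemma}

\begin{proof}
The centralizers of non-central elements are abelian subgroups of index $p$, which we again call classes. We first show that a non-commutative sequence $S$ of non-central elements satisfies
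\begin{equation}\label{nilgrowth}
|\pi(S)|\geq\min\{p,|S|-1\},\quad\mbox{ and }\quad|\pi(S)|\geq\min\{p,|S|\}\ \mbox{ if $\pi(S)\not\subset Z$.}
\end{equation}
If $S=y\bdot W$ with $W$ commutative, put each term of $W$ on either side of $y$ and apply the Cauchy-Davenport Theorem in $H'$. Otherwise, we use induction. If $\pi(S)\subset Z$, delete any term. If not, choose a term $x$ that does not commute with the elements of $\pi(S)$. It then does not commute with those of $Y=\pi(S\bdot x^{[-1]})$ either. So $Y\not\subset Z$, and $\pi(S)\supset Yx\cup xY=Yx\{1,c\}$ with $1\neq c\in H'$. This proves \eqref{nilgrowth}.

Now let $W$ be a sequence with $|W|\geq2p+1$, and let $z\in\pi(W)\cap Z$. We claim that $W=V\bdot W'$ with $V$ and $W'$ nontrivial, $\pi(V)\subset Z$ and $z\in\pi(V)\pi(W')$, where $|V|\leq p$ if $|W|\geq3p+1$.

If some term is central, let $V$ be that term. So assume that no term is central. If a class contains $p+1$ terms, choose $V$ among them with $|V|\leq p$ and central product. Then either $W$ is commutative and we are done, or $W'$ is non-commutative. If no class contains $p+1$ terms, we use two facts from \cite[Theorem 5.8.3]{GH}: $\DD(C_p^2)=2p-1$, and any $3p-2$ elements of $C_p^2$ contain a nontrivial, zero-sum subsequence of length at most $p$. These give $V$ with central product and $|V|\leq|W|/2$, where $|V|\leq p$ if $|W|\geq3p+1$. In each remaining case, $W'$ is non-commutative with $|W'|\geq p+1$. By \eqref{nilgrowth}, $\pi(W')$ is a whole $H'$-coset, and the claim follows.

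Apply the claim $k|Z|$ times to a product-one sequence of length greater than $(k|Z|+1)p$. This partitions it into $k|Z|+1$ ordered sequences whose products are central and multiply to $1$. Since $\DD_k(Z)=k|Z|$, the lemma follows.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm-main}]
By Lemma \ref{lem-lower}, only the upper bound remains. For a divisor $m$ of $g$, let $B\leq A$ be the subgroup of order $m|Z|$ and put $H=\la B,\tau\ra$. Then $H\cap A=B$, \ $|G:H|=g/m$ and $|H'|=m$. By Lemma \ref{lem-subgroup}, it is enough to find $m$ with
\begin{equation}\label{goal}
\DD_k(H)\leq(k|Z|+1)m,
\end{equation}
since then $\DD_k(G)\leq(k|Z|+1)g=kn+g$.

Suppose that (b) holds. Let $P$ be the product of the non-central subgroups of prime order in $A$, and let $m=|P|$. Then $m$ is odd and squarefree, $P\cap Z=\{1\}$ and $\mathsf C_G(P)=A$. Hence $m$ divides $g$, \ $B=P\times Z$ and $H'=P$. Moreover, $H/Z\cong G(m,Q)$, where $Q\cong G/A$ is generated by $t$. Now \eqref{goal} follows from Lemma \ref{lem-central} and Theorem \ref{thm-affine}.

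Suppose that (a) holds and (b) fails, and let $p=|G:A|$. Then $A_0$ is central. Take for $m$ any prime divisor of $g$, so that $H'\leq A_0\leq Z$. The group $H/Z$ is abelian of order $pm$, and it is non-cyclic because $H$ is non-abelian. So $m=p$, \ $H/Z\cong C_p^2$ and $Z=\mathsf Z(H)$. Now \eqref{goal} follows from Lemma \ref{lem-nilpotent}.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor-Z}]
By \cite[10.1.10]{Ro}, we have $G=G'\rtimes\la\tau\ra$, where $G'$ is cyclic of order coprime to $\ord(\tau)$. Hence $A=\mathsf C_G(G')$ is cyclic and normal, with cyclic quotient. An automorphism of $G'$ of order coprime to $|G'|$ is trivial if it fixes every element of prime order. So condition (b) holds. Now apply Theorem \ref{thm-main} and use $|A|=|G'||\mathsf Z(G)|$.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor-gap}]
If some Sylow subgroup is non-cyclic, then $G$ contains $C_\ell^2$ for a prime $\ell\geq p$, or else $p=2$ and $G$ contains $Q_8$ \cite[5.3.6]{Ro}. Since $\DD(C_\ell^2)=2\ell-1$ and $\DD(Q_8)=6$, Lemma \ref{lem-subgroup} gives $\DD(G)\leq\frac{2p-1}{p^2}|G|$.

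Otherwise, $G$ is non-abelian and Corollary \ref{cor-Z} applies. With $A$ as in its proof,
\[
\frac{\DD(G)}{|G|}=\frac1{|G:A|}\Big(1+\frac1{|Z|}\Big).
\]
If $Z$ is nontrivial, this is at most $\frac{p+1}{p^2}$. If $Z$ is trivial and $|G:A|>p$, it is at most $\frac2{p+1}$. Both numbers are at most $\frac{2p-1}{p^2}$. In the remaining case, $Z$ is trivial and $|G:A|=p$. This says exactly that $G$ is a Frobenius group with a cyclic kernel of index $p$, and the ratio is then $\frac2p$.
\end{proof}

\end{document}
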